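\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-emptiness for all $\alpha$]{Non-emptiness of moduli spaces of
coherent systems: from one value of $\alpha$ to all}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{coherent systems, stability, Brill-Noether, dual span}
\subjclass[2020]{14H60, 14H51}

\begin{abstract}
Let $X$ be any smooth projective complex curve of genus $g\geq2$. We show
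that, up to multiples of the type and a small explicit error, the existence
of $\alpha$-stable coherent systems of type $(n,d,k)$ with $k>n$ does not
depend on $\alpha$ and is equivalent to the Brill-Noether problem. Put
$\eps(\lambda)=\min\{1,1/(\lambda-1)\}$. If an $\alpha$-semistable system of
type $(n,d,k)$ exists for one $\alpha>0$, then for all rational $\mu>d/n+1$
and $\lambda>1$ with $\lambda+\eps(\lambda)<k/n$ there are generated systems
of slope $\mu$, with $\lambda$ sections per unit rank, that are
$\alpha$-stable for every $\alpha>0$. For large $\alpha$ we obtain a
criterion that needs no multiples and is symmetric in $n$ and $k-n$. The
proofs rest on a sharp Clifford inequality for homomorphisms of coherent
systems.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $X$ of genus $g\geq 2$. A coherent
system of type $(n,d,k)$ on $X$ consists of a vector bundle $E$ of rank $n$
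and degree $d$ together with a $k$-dimensional space $V$ of its sections.
For $\alpha>0$ there are moduli spaces $G(\alpha:n,d,k)$ and
$\widetilde G(\alpha:n,d,k)$ of $\alpha$-stable and $\alpha$-semistable
systems. If $k\geq n$, the first is constant for large $\alpha$
\cite[Proposition 4.6]{bgmn}, and is then written $G_L(n,d,k)$. As in
\cite{bp}, $U^s(n,d,k)$ is the set of systems that are $\alpha$-stable for
every $\alpha>0$, and $U(n,d,k)\subset U^s(n,d,k)$ is the subset where $E$
is stable.

The first problem of the theory is to decide for which $(\alpha,n,d,k)$
these spaces are non-empty (see \cite{new}). It is solved for $k\leq n$ in
\cite{bgmmn}. For $k>n$, Brambila-Paz \cite{bp} proved that on a Petri curve
the answer is independent of $\alpha$ when $d<g+n$. She also proved that it
is unchanged when $n$ is replaced by $k-n$, provided $d<g+\min\{n,k-n\}$.
Later existence results treat $k=n+1$ on general curves \cite{bbn}, certain
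ranges of types on general curves \cite{te}, and curves on K3 surfaces
\cite{fno}. In the other direction, Lange and Newstead \cite{ln} extended
Clifford's theorem to all $\alpha$.

Here we prove versions of the two statements of \cite{bp} that hold on every
curve and in every degree. Define
$$\Phi(\mu):=\sup\Big\{\frac{h^0(E)}{n_E}\ :\ E \text{ is semistable and }
\mu(E)\leq\mu\Big\}.$$
This is a monotone form of the Brill-Noether function of \cite{fn}. For
$\lambda>1$ put
$$\eps(\lambda):=\min\Big\{1,\ \frac1{\lambda-1}\Big\}.$$
Our main result is the following (see Theorems \ref{tnec} and \ref{tall}).

\medskip
\noindent\textbf{Theorem 1}\, \textit{Let $X$ be any curve, and let $\mu$ and
$\lambda>1$ be rational.
\begin{enumerate}
\item If $\widetilde G(\alpha:n,\mu n,\lambda n)\neq\emptyset$ for some $n$
and some $\alpha>0$, then $\lambda\leq\Phi(\mu)$.
\item If $\lambda+\eps(\lambda)<\Phi(\mu_0)$ for some $\mu_0<\mu-1$, then
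$U^s(n,\mu n,\lambda n)$ contains a generated system for every sufficiently
divisible $n$.
\end{enumerate}}

\medskip
Eliminating $\Phi$ gives a statement about coherent systems alone (see
Corollary \ref{cone}).

\medskip
\noindent\textbf{Corollary 2}\, \textit{Suppose that
$\widetilde G(\alpha_0:n_0,d_0,k_0)\neq\emptyset$ for one $\alpha_0>0$. If
$k>n$,
$$\frac dn>\frac{d_0}{n_0}+1\qquad\text{and}\qquad
\frac kn+\eps\Big(\frac kn\Big)<\frac{k_0}{n_0},$$
then there is an $m\geq1$ such that $G(\alpha:mn,md,mk)\neq\emptyset$ for all
$\alpha>0$.}

\medskip
Special bundles have slopes up to $2g-2$ and up to $g$ sections per unit
rank, whereas both errors are at most $1$. The error in the slope cannot be
replaced by a smaller constant valid in all genera (Remark \ref{rslope}). In
particular, exact independence of $\alpha$ is false.

For large $\alpha$ there is no need to take multiples, and the error in the
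slope becomes a bounded error in the degree (see Theorem \ref{tlarge}).

\medskip
\noindent\textbf{Theorem 3}\, \textit{Let $X$ be any curve and $k>n$.
\begin{enumerate}
\item If $G_L(n,d,k)\neq\emptyset$, then $\frac kn\leq\Phi(\frac dn)$ and
$\frac k{k-n}\leq\Phi(\frac d{k-n})$.
\item If $\lambda>1$ and $\lambda+\eps(\lambda)<\Phi(\mu)$, there is a
constant $c$ such that both $G_L(n,d,k)$ and $G_L(k-n,d,k)$ are non-empty for
all $(n,d,k)$ with $n<k\leq\lambda n$ and $d\geq\mu n+c$.
\end{enumerate}}

\medskip
In both theorems part (1) is elementary. The difficulty in part (2) is that
forgetting sections can destroy $\alpha$-stability, so that non-emptiness is
not obviously monotone in $k$. We show that stability survives as soon as a
few sections are forgotten (see Theorem \ref{tsub} and Corollary
\ref{cmono}).

\medskip
\noindent\textbf{Theorem 4}\, \textit{Let $(E,V_0)$, of type $(n,d,k_0)$, be
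$\alpha$-semistable for all large $\alpha$. Let $k>n$, and assume that
$$(k-n)(k_0-k)>n^2\qquad\text{or}\qquad k_0-k>n.$$
Then $(E,V)\in G_L(n,d,k)$ for a general $V\subset V_0$ of dimension $k$. If
$E$ is semistable, then $(E,V)\in U^s(n,d,k)$.}

\medskip
On every curve there are examples where the conclusion fails whenever
$k(k_0-k)<n^2-1$ (Remark \ref{rsub}). Theorem 4 is proved by a dimension
count of the kind used by Schofield \cite{sch} for general representations of
quivers. Since $(E,V_0)$ is arbitrary, no Euler characteristic controls the
dimensions involved. We use instead the following inequality, which involves
neither the degrees nor the genus (see Theorem \ref{thom}).

\medskip
\noindent\textbf{Theorem 5}\, \textit{Let $A$ and $B$ be $\alpha$-semistable
for all large $\alpha$, with $1\leq k_A/n_A\leq k_B/n_B+1$. Then
$$\dim\Hom(A,B)\leq n_An_B+n_Ak_B-n_Bk_A.$$}

Section 6 gives consequences for curves on K3 and abelian surfaces.

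These results reduce the non-emptiness problem to the Brill-Noether problem.
They do not solve the latter, and we do not compute $\Phi$ for a general
curve. Note also that Theorem 1(2) needs $\Phi(\mu_0)>2$. In smaller slopes
our existence results come from Theorem 3 and concern large $\alpha$ only.

\medskip
\noindent{\it Notation}

The rank, degree and slope of a bundle $E$ are $n_E$, $d_E$ and $\mu(E)$, and
$\mu_{\max}(E)$ is the largest slope of a subbundle. For a coherent system
$A=(E,V)$ we write $n_A=n_E$, $k_A=\dim V$ and $\lambda(A)=k_A/n_A$. The
image of $V\otimes\cO\to E$ is $I_E$. The system is generated if $I_E=E$, and
generically generated if $I_E$ has rank $n_E$. For a subbundle $F\subset E$
we put $V_F=V\cap H^0(F)$. The canonical bundle is $K$.

\section{General results}

The $\alpha$-slope of $A=(E,V)$ is $\mu(E)+\alpha\lambda(A)$. The system is
$\alpha$-stable (respectively $\alpha$-semistable) if every proper subsystem
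has smaller (respectively not larger) $\alpha$-slope. A homomorphism
$(E,V)\to(E',V')$ is a map of sheaves $E\to E'$ taking $V$ into $V'$. By a
\emph{quotient system} of $(E,V)$ we mean $(E/F,V/V_F)$ for a subbundle
$F\neq E$.

\begin{definition}
Let $\lmin(A)$ be the least value of $\lambda$ on the quotient systems of
$A=(E,V)$. We call $A$ \emph{balanced} if $\lambda(F,V_F)\leq\lambda(A)$ for
all subbundles $0\neq F\neq E$, and \emph{strictly balanced} if all these
inequalities are strict.
\end{definition}

Thus $A$ is balanced if and only if $\lmin(A)=\lambda(A)$.

\begin{remark}\label{rbasic}
The following facts are immediate from the definitions.
\begin{enumerate}
\item A system that is $\alpha$-semistable for all large $\alpha$ is
balanced.
\item A strictly balanced system $(E,V)$ is $\alpha$-stable for all large
$\alpha$, because the slopes of subsheaves of $E$ are bounded above. If $E$
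is semistable, it is $\alpha$-stable for all $\alpha>0$.
\item If $\lmin(A)>0$, then $A$ is generically generated.
\item If $E\subset E'$ have the same rank, then $(E,V)$ and $(E',V)$ have the
same $\lmin$, and one is (strictly) balanced if and only if the other is.
\end{enumerate}
\end{remark}

Let $A=(E,V)$ and $B$ be coherent systems, and let $H\subset\Hom(A,B)$ be a
non-zero subspace. The \emph{sum of the images} of $H$ is the subsystem
$$B_H:=\Big(\sum_{\varphi\in H}\varphi(E),\ \sum_{\varphi\in H}\varphi(V)\Big)
\subset B.$$

\begin{lemma}\label{limage}
$\lmin(B_H)\geq\lmin(A)$.
\end{lemma}

\begin{proof}
Write $B_H=(F,W)$, and let $F_0\neq F$ be a subbundle of $F$. Choose a basis
$\varphi_1,\dots,\varphi_m$ of $H$, and let $F_i$ be the saturation of
$F_{i-1}+\varphi_i(E)$ in $F$. If $F_i\neq F_{i-1}$, the image of
$E\to F_i/F_{i-1}$ is a quotient bundle of $E$ of rank $n_{F_i}-n_{F_{i-1}}$.
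Hence the image of $V$ in $W_{F_i}/W_{F_{i-1}}$ has dimension at least
$\lmin(A)(n_{F_i}-n_{F_{i-1}})$. Since $F_m=F$, summing gives
$\dim W/W_{F_0}\geq\lmin(A)(n_F-n_{F_0})$.
\end{proof}

\begin{lemma}\label{lmin}
Let $\lambda>1$. Suppose that some semistable bundle of rank $n$ and slope at
most $\mu$ has at least $\lambda n$ independent sections. Then there is a
generated system $(E_0,V_0)\in U(r,e,l)$ with $r\leq n$, $e/r\leq\mu$ and
$l/r\geq\lambda$.
\end{lemma}

\begin{proof}
Consider the systems $(E,V)$ with $\mu_{\max}(E)\leq\mu$ and
$\lambda(E,V)\geq\lambda$, and let $r\leq n$ be their least rank. The bound
on $\mu_{\max}$ passes to subbundles, so every such system of rank $r$ is
strictly balanced. It is therefore generically generated, and its degree is
non-negative. Choose one, $(E_0,V_0)$, of least degree. Then $I_{E_0}=E_0$.

If $E_0$ were not stable, it would have a stable quotient of smaller rank and
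of slope at most $\mu$. The corresponding quotient system has at least
$\lambda$ sections per unit rank, contrary to the choice of $r$. So $E_0$ is
stable, and Remark \ref{rbasic}(2) applies.
\end{proof}

\begin{theorem}\label{tnec}
Let $(E,V)$ have type $(n,d,k)$ with $k>n$. Suppose that it is balanced, or
$\alpha$-semistable for some $\alpha>0$. Then $U(r,e,l)\neq\emptyset$ for
some type with $r\leq n$, $e/r\leq d/n$ and $l/r\geq k/n$. In particular
$k/n\leq\Phi(d/n)$.
\end{theorem}

\begin{proof}
If $E$ is semistable, use Lemma \ref{lmin}. Otherwise let $E/F$ be the last
Harder--Narasimhan quotient of $E$. Since $\mu(F)>d/n$, either hypothesis
gives $\lambda(F,V_F)\leq k/n$. Hence the semistable bundle $E/F$ has slope
less than $d/n$ and at least $k/n$ sections per unit rank. Apply Lemma
\ref{lmin} to it.
\end{proof}

\section{Homomorphisms of coherent systems}

We prove two bounds for $\dim\Hom(A,B)$. The first is the better one when $A$
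has at least two sections per unit rank. By Remark \ref{rbasic}(1) it
contains Theorem 5.

\begin{theorem}\label{thom}
Let $\lambda\geq1$. If $\lmin(A)\geq\lambda$ and $\lmin(B)\geq\lambda-1$,
then
$$\dim\Hom(A,B)\leq n_A\big(k_B-(\lambda-1)n_B\big).$$
\end{theorem}

\begin{proof}
Put $\delta(B)=k_B-(\lambda-1)n_B$ and $H=\Hom(A,B)$, and write $B=(F,W)$.
For a subbundle $F'\subset F$ we have
\begin{equation}\label{eadd}
\delta(B)=\delta(F',W_{F'})+\delta(F/F',W/W_{F'}).
\end{equation}
By hypothesis $\delta$ is non-negative on the quotient systems of $B$. In
particular $\delta(B)\geq0$, so we may assume $H\neq0$. We use induction on
$n_B+k_B$.

Take for $F'$ in (\ref{eadd}) the saturation of the sheaf underlying $B_H$.
This gives $\delta(B_H)\leq\delta(B)$. Also $\Hom(A,B_H)=H$, and
$\lmin(B_H)\geq\lambda$ by Lemma \ref{limage}. Replacing $B$ by $B_H$ does
not increase $n_B+k_B$, so we may assume that $\lmin(B)\geq\lambda$. Then
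$\delta(B)\geq n_B$, and $W$ generates $F$ at some point $x\in X$.

Let $H'\subset H$ consist of the homomorphisms that vanish on the fibre at
$x$. Then
\begin{equation}\label{efibre}
\dim H\leq\dim H'+n_An_B.
\end{equation}
If $H'=0$, we get $\dim H\leq n_An_B\leq n_A\delta(B)$. Otherwise put
$B'=B_{H'}$. By Lemma \ref{limage}, $\lmin(B')\geq\lambda$. There are two
cases.

Suppose that $n_{B'}=n_B$. The sections of $B'$, viewed as elements of $W$,
vanish at $x$. So $k_{B'}\leq k_B-n_B$, and $\delta(B')\leq\delta(B)-n_B$.
Since $H'\subset\Hom(A,B')$, induction gives
$\dim H'\leq n_A(\delta(B)-n_B)$. Now use (\ref{efibre}).

Suppose that $n_{B'}<n_B$. Let $F'\subset F$ be the saturation of the sheaf
underlying $B'$, and put $B_1=(F',W_{F'})$ and $B_2=(F/F',W/W_{F'})$. We have
$\lmin(B_1)\geq\lambda$, because $B_1$ contains $B'$ and has the same rank.
We have $\lmin(B_2)\geq\lambda$, because $B_2$ is a quotient system of $B$.
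Both have smaller rank than $B$, so induction applies to them. The exact
sequence
$$0\to\Hom(A,B_1)\to\Hom(A,B)\to\Hom(A,B_2)$$
and (\ref{eadd}) finish the proof.
\end{proof}

\begin{remark}
The bound is attained on every curve. Let $(L,P)$ be a generated pencil and
$b\geq a\geq0$. For $A=(L^a,S^aP)$ and $B=(L^b,S^bP)$, the space $\Hom(A,B)$
contains $S^{b-a}P$, which has dimension $b-a+1$.
\end{remark}

The second bound is a vector bundle form of the estimate on products of
sections in the classical proof of Clifford's theorem
\cite[Chapter III]{acgh}. If $(E,V)$ is generated, let $D(E)$ be the dual of
the kernel of $V\otimes\cO\to E$. There is an exact sequence
$$0\to E^*\to V^*\otimes\cO\to D(E)\to0.$$
If $\lmin(E,V)>1$, then $H^0(E^*)=0$. Indeed a non-zero map $E\to\cO$ has
generated image, so it is onto and gives a quotient system with $\lambda=1$.
In this case $V^*\subset H^0(D(E))$, and $D(E,V):=(D(E),V^*)$ is a generated
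coherent system. It is called the \emph{dual span} of $(E,V)$
\cite[5.4]{bgmn}.

\begin{proposition}\label{phom}
Suppose that $A$ is generated, $\lmin(A)>1$ and $B$ is generically generated.
Then $\dim\Hom(A,B)\leq n_A(k_B-n_B)$.
\end{proposition}

\begin{proof}
First let $(F,W)$ be any generically generated system. Let $W_i(x)\subset W$
be the space of sections vanishing to order at least $i$ at $x$. Let
$T_i\subset F_x$ be the space of their $i$-th Taylor coefficients. Then
$\sum_i\dim T_i=\dim W$.

For general $x$ we have $T_0=F_x$ and $T_{i+1}\subset T_i$. To see the
inclusion, note that the spaces $W_{i+1}(t)$ form a vector bundle for $t$
near $x$. So any $s\in W_{i+1}(x)$ extends to a family $s_t\in W_{i+1}(t)$.
The derivative $\partial s_t/\partial t$ at $t=x$ lies in $W_i(x)$, and its
$i$-th coefficient is $-(i+1)$ times the $(i+1)$-st coefficient of $s$.

Choose a basis $(f_b)$ of $F_x$ adapted to the flag $(T_i)$. We get integers
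$q_b\geq1$, with $\sum q_b=\dim W$, such that $f_b$ is the leading
coefficient of a section of $W$ of each order $0,\dots,q_b-1$.

Now write $A=(E,V)$ and $B=(F,W)$. At the same general point $x$, choose a
basis $(e_a)$ and integers $p_a$ in the same way for $D(E,V)$. The space
$\Hom(A,B)$ is the kernel of the multiplication map
$$V^*\otimes W\to H^0(D(E)\otimes F).$$
For each pair $(a,b)$, the image contains a section with leading coefficient
$e_a\otimes f_b$ of each order $0,\dots,p_a+q_b-2$. All these sections are
linearly independent. So the image has dimension at least
$$\sum_{a,b}(p_a+q_b-1)=k_An_B+(k_A-n_A)(k_B-n_B).$$
Subtracting this from $k_Ak_B$ gives the result.
\end{proof}

\section{General subsystems and stability for all $\alpha$}

\begin{theorem}\label{tsub}
Let $(E,V_0)$ be a coherent system of rank $n$. Let $k>n$ be an integer, put
$\lambda=k/n$, and assume that
$$\lmin(E,V_0)>\lambda+\eps(\lambda).$$
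Then $(E,V)$ is strictly balanced for general $V\in\Gr(k,V_0)$. If $(E,V_0)$
is generated, so is $(E,V)$.
\end{theorem}

\begin{proof}
Put $k_0=\dim V_0$ and $\lambda_0=\lmin(E,V_0)$. Note that
$k_0\geq\lambda_0n>k$. If $V_0$ generates $E$, the subspaces $V$ that fail to
generate $E$ at a given point have codimension $k-n+1\geq2$. This proves the
last assertion.

Suppose that $(E,V)$ is not strictly balanced. Among the subbundles
$0\neq F\neq E$ choose one for which $\lambda(F,V_F)$ is largest. Then
$(F,V_F)$ is balanced and $\lambda(F,V_F)\geq\lambda$. In particular $V_F$
generates $F$ generically.

For $0<r<n$ and $\lambda r\leq l\leq k$, let $Y_{r,l}\subset\Gr(l,V_0)$ be
the closed subvariety of those $W$ for which $W\to E_x$ has rank at most $r$
for all $x\in X$. Call $W\in Y_{r,l}$ \emph{bad} if the image $I$ of
$W\otimes\cO\to E$ has rank $r$ and $\lmin(I,W)\geq\lambda$. We have just
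seen that if $(E,V)$ is not strictly balanced, then $V$ contains a bad
subspace.

The subspaces $V$ containing a given $W$ have codimension $l(k_0-k)$ in
$\Gr(k,V_0)$. It is therefore enough to prove that
\begin{equation}\label{egoal}
\dim T_WY_{r,l}<l(k_0-k)
\end{equation}
for every bad $W$. Indeed, each irreducible component of $Y_{r,l}$ through a
bad point then has dimension less than $l(k_0-k)$, so a general $V$ contains
no member of it.

Let $W$ be bad, let $F$ be the saturation of $I$ in $E$, and put
$$A=(I,W),\qquad B=(E/F,V_0/(V_0)_F),\qquad q=n_B=n-r.$$
Then $\lmin(B)\geq\lambda_0$. A tangent vector to $Y_{r,l}$ at $W$ is a
linear map $\theta:W\to V_0/W$. Let $\bar\theta:W\to V_0/(V_0)_F$ be the
induced map.

At a general point $x$, the map $W\to E_x$ has rank exactly $r$ and image
$F_x$. A tangent vector to the variety of matrices of rank at most $r$, at a
matrix of rank $r$, sends the kernel of that matrix into its image. Hence the
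map $W\otimes\cO\to E/F$ defined by $\bar\theta$ vanishes generically on the
kernel of $W\otimes\cO\to I$. As $E/F$ is torsion free, it vanishes on that
kernel. So $\bar\theta$ comes from an element of $\Hom(A,B)$. The maps
$\theta$ with $\bar\theta=0$ form a space of dimension $l(k_0-k_B-l)$, and
thus
$$\dim T_WY_{r,l}\leq l(k_0-k_B-l)+\dim\Hom(A,B).$$

Put $t=\max\{\lambda,2\}$. Theorem \ref{thom} (if $\lambda\geq2$) or
Proposition \ref{phom} (if $\lambda<2$) gives
$$\dim\Hom(A,B)\leq r\big(k_B-(t-1)q\big).$$
We have $l\geq\lambda r$, $k-l\leq\lambda q$ and
$k_B\geq\lambda_0q>\lambda q$. Therefore
\begin{align*}
l(k_0-k)-\dim T_WY_{r,l}
&\geq l\big(k_B-(k-l)\big)-r\big(k_B-(t-1)q\big)\\
&\geq \lambda r(k_B-\lambda q)-r\big(k_B-(t-1)q\big)\\
&\geq rq\big((\lambda-1)\lambda_0-\lambda^2+t-1\big)\\
&=rq(\lambda-1)\big(\lambda_0-\lambda-\eps(\lambda)\big)>0.
\end{align*}
This is (\ref{egoal}).
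\end{proof}

If $(E,V_0)$ is balanced, the hypothesis of Theorem \ref{tsub} says that
$(k-n)(k_0-k)>n^2$ or $k_0-k>n$. So Remark \ref{rbasic} gives Theorem 4, and
also the following.

\begin{corollary}\label{cmono}
Let $k>n$, and assume that $(k-n)(k_0-k)>n^2$ or $k_0-k>n$. If one of
$G_L(n,d,k_0)$, $U^s(n,d,k_0)$, $U(n,d,k_0)$ is non-empty, so is the
corresponding space of type $(n,d,k)$.
\end{corollary}

\begin{remark}\label{rsub}
Let $L$ be a line bundle with $s\geq2$ independent sections, and take
$(E,V_0)=(L,H^0(L))^{\oplus n}$. This system is $\alpha$-semistable for all
$\alpha$, and $PGL_n$ acts on $\Gr(k,V_0)$. If $k(k_0-k)<n^2-1$, every $V$
has a stabiliser of positive dimension. Then $(E,V)$ is not simple, so it is
not $\alpha$-stable for any $\alpha$. The inequality reads
$\lambda(s-\lambda)<1-1/n^2$. So the margin $1/(\lambda-1)$ in Theorem
\ref{tsub} cannot be replaced by $c/\lambda$ with $c<1$.
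\end{remark}

To change the slope we use a theorem of Butler \cite[Theorem 1.2]{bu}: if $N$
is semistable of slope $\nu\geq2g$, then $N$ is generated and the kernel of
$H^0(N)\otimes\cO\to N$ is semistable. We also use the fact that over
$\mathbb C$ a tensor product of semistable bundles is semistable.

\begin{lemma}\label{lG}
For every rational $\tau>1$ there is a semistable bundle of slope $\tau$ that
is generated by its sections.
\end{lemma}

\begin{proof}
If $\tau\leq2$, take $N$ semistable of slope $\nu=g\tau/(\tau-1)\geq2g$. The
dual of the kernel above is generated and semistable, of slope
$\nu/(\nu-g)=\tau$. In general put $j=\lceil\tau/2\rceil$. Then
$1<\tau/j\leq2$, and we take the $j$-th tensor power of such a bundle of
slope $\tau/j$.
\end{proof}

\begin{theorem}\label{tall}
Let $\mu$ and $\lambda>1$ be rational. Suppose that
$\lambda+\eps(\lambda)<\Phi(\mu_0)$ for some $\mu_0<\mu-1$. Then
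$U^s(n,\mu n,\lambda n)$ contains a generated system for every sufficiently
divisible $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lmin} there is a generated balanced system $A=(E_0,V_0)$ with
$E_0$ stable, $\mu(E_0)\leq\mu_0$ and $\lambda(A)>\lambda+\eps(\lambda)$. By
Lemma \ref{lG} there is a generated semistable bundle $Q$ of slope
$\mu-\mu(E_0)>1$. Let $n=m\,n_{E_0}n_Q$ be such that $\lambda n$ is an
integer, and put $E=E_0\otimes Q^{\oplus m}$. This bundle is semistable, of
rank $n$ and slope $\mu$.

Let $V_1$ be the image of $V_0\otimes H^0(Q^{\oplus m})$ in $H^0(E)$. Each
section of $Q^{\oplus m}$ defines a homomorphism $A\to(E,V_1)$, and $(E,V_1)$
is the sum of their images. So $(E,V_1)$ is generated, and Lemma \ref{limage}
gives $\lmin(E,V_1)>\lambda+\eps(\lambda)$. By Theorem \ref{tsub}, $(E,V)$ is
generated and strictly balanced for a general $V\subset V_1$ of dimension
$\lambda n$. By Remark \ref{rbasic}(2) it is $\alpha$-stable for all
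$\alpha>0$.
\end{proof}

Theorems \ref{tnec} and \ref{tall} together are Theorem 1.

\begin{corollary}\label{cone}
Suppose that $\widetilde G(\alpha_0:n_0,d_0,k_0)\neq\emptyset$ for some
$\alpha_0>0$. If $k>n$, $d/n>d_0/n_0+1$ and $k/n+\eps(k/n)<k_0/n_0$, then
$U^s(mn,md,mk)\neq\emptyset$ for every sufficiently divisible $m$.
\end{corollary}

\begin{proof}
Theorem \ref{tnec} gives $k_0/n_0\leq\Phi(d_0/n_0)$. Apply Theorem \ref{tall}
with $\mu_0=d_0/n_0$.
\end{proof}

\begin{remark}\label{rslope}
Let $g\geq4$ and $\lambda=g-\frac1{g-2}$. Then
$\lambda+\eps(\lambda)<g=h^0(K)\leq\Phi(2g-2)$. Suppose that
$$2g-2<\mu<2g-1-\frac1{g-2}.$$
By Riemann--Roch, a semistable bundle of slope $\mu$ has $\mu-g+1<\lambda$
sections per unit rank. Hence $G(\alpha:n,\mu n,\lambda n)$ is empty for
small $\alpha$, whatever $n$ is. So the constant $1$ in Theorem \ref{tall}
cannot be lowered uniformly in $g$.

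On the other hand, $G_L(n,\mu n,\lambda n)$ is non-empty whenever $\mu n$ and
$\lambda n$ are integers. To see this, apply Theorem \ref{tsub} to
$(K,H^0(K))^{\oplus n}$, and raise the degree by elementary transformations.
\end{remark}

\section{Dual span and large $\alpha$}

The dual span was used to compare the spaces $G_L(n,d,k)$ and $G_L(k-n,d,k)$
in \cite[5.4]{bgmn} and \cite{bp}. We need it in the following form.

\begin{lemma}\label{ldual}
Let $(E,V)$ be generated and balanced, of type $(n,d,k)$ with $k>n$. Then
$D(E,V)$ is balanced, of type $(k-n,d,k)$. If $(E,V)$ is strictly balanced,
so is $D(E,V)$.
\end{lemma}

\begin{proof}
Put $\lambda=k/n$. For $W\subset V$ let $r(W)$ be the rank of
$W\otimes\cO\to E$. The system is balanced if and only if
$\dim W\leq\lambda r(W)$ for all $W$. It is strictly balanced if and only if
this inequality is strict for $0\neq W\neq V$.

Let $W^\perp\subset V^*$ be the annihilator of $W$. The map
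$W^\perp\otimes\cO\to D(E)$ is dual to $D(E)^*\to(V/W)\otimes\cO$, whose
kernel has rank $\dim W-r(W)$. So $r(W^\perp)=k-n-\dim W+r(W)$, and
$$\frac k{k-n}\,r(W^\perp)-\dim W^\perp
=\frac{\lambda r(W)-\dim W}{\lambda-1}.$$
The lemma follows.
\end{proof}

\begin{theorem}\label{tlarge}
\begin{enumerate}
\item If $k>n$ and $G_L(n,d,k)\neq\emptyset$, then
$\frac kn\leq\Phi(\frac dn)$ and $\frac k{k-n}\leq\Phi(\frac d{k-n})$.
\item Let $\lambda>1$. Suppose that some semistable bundle of rank $r_0$ and
slope at most $\mu$ has more than $(\lambda+\eps(\lambda))r_0$ independent
sections. Then $G_L(n,d,k)$ and $G_L(k-n,d,k)$ are non-empty whenever
$$n<k\leq\lambda n\qquad\text{and}\qquad d\geq\mu(n+r_0-1).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(E,V)\in G_L(n,d,k)$. By Remark \ref{rbasic}, $(I_E,V)$ is generated
and balanced, of rank $n$ and degree at most $d$. Its dual span is balanced
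by Lemma \ref{ldual}. Apply Theorem \ref{tnec} to both systems.

(2) By Lemma \ref{lmin} there is a generated balanced system $A=(E_0,V_0)$ of
rank $r\leq r_0$, with $0\leq\mu(E_0)\leq\mu$ and
$\lambda(A)>\lambda+\eps(\lambda)$. Put $m=\lceil n/r\rceil$. Since
$E_0^{\oplus m}$ is generated and $n\geq1$, the span of $mr-n$ general
elements of $V_0^{\oplus m}$ is a trivial subbundle. Let $E$ be the quotient,
and let $V_1\subset H^0(E)$ be the image of $V_0^{\oplus m}$. Then $E$ has
rank $n$, and
$$d_E=mr\,\mu(E_0)\leq\mu(n+r_0-1)\leq d.$$

The system $(E,V_1)$ is a sum of images of $A$, and the function
$t\mapsto t+\eps(t)$ is increasing. So Lemma \ref{limage} gives
$\lmin(E,V_1)>k/n+\eps(k/n)$. By Theorem \ref{tsub}, $(E,V)$ is generated and
strictly balanced for a general $V\subset V_1$ of dimension $k$. By Lemma
\ref{ldual} the same holds for $D(E,V)$. Enlarge $E$ and $D(E)$ to bundles of
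degree $d$ by elementary transformations, and use Remark \ref{rbasic}(4)
and (2).
\end{proof}

This proves Theorem 3, with $c=\mu(r_0-1)$. It also shows that the
Brill-Noether function of every curve has an approximate symmetry, besides
the one given by Serre duality.

\begin{corollary}
If $\lambda>1$ is rational and $\lambda+\eps(\lambda)<\Phi(\mu)$, then
$$\Phi\Big(\frac\mu{\lambda-1}\Big)\geq\frac\lambda{\lambda-1}.$$
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{tlarge}(2), take $n$ divisible by $r$ and such
that $k=\lambda n$ is an integer. Then $d_E\leq\mu n$. Apply Theorem
\ref{tnec} to $D(E,V)$.
\end{proof}

\section{Curves on K3 and abelian surfaces}

By Theorem 1, upper and lower bounds for $\Phi$ become results on coherent
systems that hold for all $\alpha$. We give one example of each kind.

Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\mathbb ZH$, and let $X\in|H|$
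be smooth. Feyzbakhsh and Li \cite[Theorem 1.1]{fl} proved that a semistable
bundle $E$ on $X$ with $0\leq\mu(E)\leq g-1$ satisfies
$$\frac{h^0(E)}{n_E}<1+\frac{g\,\mu(E)^2}{4(g-1)^2}+\frac1g.$$
Applying this to the stable bundle given by Theorem \ref{tnec}, we obtain the
following bound, which is independent of $\alpha$.

\begin{corollary}\label{ck3}
Let $X$ be as above, $k>n$ and $d\leq n(g-1)$. If
$\widetilde G(\alpha:n,d,k)\neq\emptyset$ for some $\alpha>0$, then
$$k<n+\frac{g\,d^2}{4n(g-1)^2}+\frac ng.$$
\end{corollary}

For existence we use the restrictions of Mukai's semihomogeneous bundles
\cite{mu}.

\begin{corollary}\label{cab}
Let $X$ be a smooth curve of genus $g\geq2$ on an abelian surface. Let $\mu$
and $\lambda>1$ be rational, with $1<\mu\leq2g-1$ and
$$(\mu-1)^2>4(g-1)\big(\lambda+\eps(\lambda)\big).$$
Then $U^s(n,\mu n,\lambda n)$ contains a generated system for every
sufficiently divisible $n$.
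\end{corollary}

\begin{proof}
Let $S$ be the surface. The curve $X$ is ample and $X^2=2g-2$. Choose
integers $0<a<b$ such that $\mu_0=(2g-2)a/b$ satisfies $\mu_0<\mu-1$ and
$\mu_0^2>4(g-1)(\lambda+\eps(\lambda))$.

Let $X'$ be the inverse image of $X$ under multiplication by $b$. It is
connected and numerically equivalent to $b^2X$, and $\pi:X'\to X$ is an
\'etale Galois cover of degree $b^4$. Put $L=\cO_S(abX)$ and
$E=\pi_*(L|_{X'})$. The bundle $\pi^*E$ is a direct sum of line bundles of
the same degree, so $E$ is semistable, and its slope is $\mu_0$. Since $a<b$,
the bundle $L(-X')$ has no sections. Hence
$h^0(E)\geq h^0(S,L)=a^2b^2(g-1)$, and so
$\Phi(\mu_0)\geq\mu_0^2/(4(g-1))$. Apply Theorem \ref{tall}.
\end{proof}

\begin{remark}
A general curve in the primitive linear system of a general abelian surface
is Brill-Noether general \cite{klm}. Take $\mu=g-1$ in Corollary \ref{cab},
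with $g$ large. We get generated systems on such a curve, $\alpha$-stable for
every $\alpha>0$, with $k/n=g/4+O(1)$. Their Brill-Noether number
$n^2(g-1)+1-k(k-d+n(g-1))$ is asymptotic to $-n^2g^2/16$. The upper bound of
Corollary \ref{ck3} for curves on K3 surfaces has the same leading term.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{bbn} U. N. Bhosle, L. Brambila-Paz and P. E. Newstead, \emph{On
linear series and a conjecture of D. C. Butler}, Internat. J. Math.
\textbf{26} (2015).

\bibitem{bgmmn} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mercat, V. Mu\~noz
and P. E. Newstead, \emph{On the geometry of moduli spaces of coherent
systems on algebraic curves}, Internat. J. Math. \textbf{18} (2007);
arXiv:math/0407523.

\bibitem{bgmn} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mu\~noz and
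P. E. Newstead, \emph{Coherent systems and Brill-Noether theory}, Internat.
J. Math. \textbf{14} (2003), 683--733.

\bibitem{bp} L. Brambila-Paz, \emph{Non-emptiness of moduli spaces of
coherent systems}, Internat. J. Math. \textbf{19} (2008);
arXiv:math/0412285.

\bibitem{bu} D. C. Butler, \emph{Normal generation of vector bundles over a
curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem{fl} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of
curves on a K3 surface}, arXiv:1810.10825.

\bibitem{fn} S. Feyzbakhsh and A. Novik, \emph{Derived category of coherent
systems on curves and stability conditions}, arXiv:2511.01601.

\bibitem{fno} S. Feyzbakhsh, A. Novik and A. Ortega, \emph{Butler's
conjecture for K3 curves}, arXiv:2611.08333.

\bibitem{klm} A. L. Knutsen, M. Lelli-Chiesa and G. Mongardi, \emph{Severi
varieties and Brill-Noether theory of curves on abelian surfaces},
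arXiv:1503.04465.

\bibitem{ln} H. Lange and P. E. Newstead, \emph{Clifford's theorem for
coherent systems}, Arch. Math. \textbf{90} (2008), 209--216.

\bibitem{mu} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian
variety}, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem{new} P. E. Newstead, \emph{Existence of $\alpha$-stable coherent
systems on algebraic curves}, arXiv:1010.3278.

\bibitem{sch} A. Schofield, \emph{General representations of quivers}, Proc.
London Math. Soc. \textbf{65} (1992), 46--64.

\bibitem{te} M. Teixidor i Bigas, \emph{Existence of coherent systems},
arXiv:math/0606348.

\end{thebibliography}

\end{document}
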